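\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\pf}[1]{\vskip.1in\noindent{\bf #1:}}
\newcommand{\done}{\hfill$\Box$\vskip.1in}
\def\var{\mathop{\rm Var}}

\begin{document}

\title{On the Concentration and Limiting Distribution of Large-Average
Submatrices in a Gaussian Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of the largest square submatrix with average at least
$\tau$ in an $n\times n$ Gaussian random matrix, allowing $\tau$ to vary with
$n$. This size is concentrated on two consecutive integers if and only if
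$n\tau^3/\ln n\to\infty$. Otherwise it is not concentrated on any interval of
bounded width, and its fluctuations are Gaussian as long as
$n\tau^2\to\infty$. These results follow from a limit law for the largest
average of a $k\times k$ submatrix that covers every $k=o(n)$; such a law was
previously known for $k\le c\ln n/\ln\ln n$. The limit is Gumbel below
$k\asymp n^{2/3}(\ln n)^{-1/3}$, Gaussian above, and a convolution of the two
at the transition. In addition, we find the order of the variance for all
$1\le k\le n$, and show that the centering predicted by independence is
correct below $k=n^{1/9}$ and incorrect above it.
\end{abstract}

\section{Introduction}

The search for submatrices with large average is a common form of
biclustering \cite{shab}, and a matrix of independent standard normal
variables is the simplest null model against which the output of such a search
can be judged. Two statistics describe what an $n\times n$ matrix of noise can
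produce: the largest average $M_k$ of a $k\times k$ submatrix, and the largest
size $K_\tau$ of a square submatrix with average at least $\tau$. Sun and Nobel
\cite{sn} proved that, for fixed $\tau>0$, the variable $K_\tau$ eventually
lies in an explicit interval of width $(4+12\ln2)\tau^{-2}+6$. A fixed
threshold concerns only submatrices of logarithmic size, and the width of the
interval diverges as $\tau\to0$.

This paper determines exactly which sequences of thresholds give concentration
of $K_\tau$ on a bounded interval. Two points suffice when
$\tau\gg(\ln n/n)^{1/3}$, which corresponds to submatrices of size up to
$o(n^{2/3}(\ln n)^{1/3})$, and no bounded interval suffices otherwise. We also
identify the limiting distribution of $M_k$ for every sublinear $k$.

\subsection{Earlier Work}

The closest results are those of Bhamidi, Dey and Nobel \cite{bdn}. They
proved two-point concentration of $K_\tau$ for fixed $\tau$, and a Gumbel limit
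for $M_k$ when $k\le c\ln n/\ln\ln n$. They expected the Gumbel limit to
persist for $k=o(\ln n)$, and for larger $k$ with $\ln k=o(\ln n)$ they gave
bounds on $M_k$ without a limit law. Gamarnik and Li \cite{gl} analyzed search
algorithms, and showed that the overlaps of submatrices with large average have
a gap. For $k$ proportional to $n$ there are replica predictions \cite{erba},
upper bounds \cite{stoj}, and first order results for principal submatrices
\cite{gjs} and for tensors of large order \cite{hk}. These do not address
fluctuations.

\subsection{Connections with Random Graphs and Spin Glasses}

Bohman and Hofstad \cite{bh} proved two-point concentration of the
independence number of $G(n,p)$ for $p>n^{-2/3+\epsilon}$. They count clusters
of solutions in place of single solutions, and they present an argument of Sah
and Sawhney in which fluctuations of the total number of edges destroy
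concentration for smaller $p$. Both ideas have counterparts here. We count
local maxima, and the grand mean of the matrix plays the part of the number of
edges.

For large $k$ the probability of being a local maximum is very small, and we
have no asymptotic formula for it. The main step of the paper is a sharp second
moment bound that does not require one. Local maximality is a convex constraint
on the matrix, and an inequality of Harg\'e \cite{harge} lets us replace
conditioning on this constraint by a deterministic shift.

Two further ideas are borrowed. We obtain Poisson statistics by adding a small
amount of independent noise, as Biskup and Louidor \cite{bl} did for the
Gaussian free field and Subag and Zeitouni \cite{sz} did for spherical spin
glasses. We control lower tails with Ehrhard's inequality, following Paouris
and Valettas \cite{pv}.

\subsection{Overview}

Results for $K_\tau$ are stated in Section \ref{SIZE}, and results for $M_k$ in
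Section \ref{AVG}. Section \ref{PRE} introduces local maxima and studies their
expected number. Sections \ref{PT2} -- \ref{PT1} contain the remaining proofs.

\section{Concentration of the Maximal Size}
\label{SIZE}

Let $\{w_{ij}:i,j\ge1\}$ be independent ${\cal N}(0,1)$ variables and let
$W_n=\{w_{ij}:i,j\le n\}$. Denote by ${\cal S}_k$ the family of index sets
$C=A\times B$ with $A,B\subseteq\{1,\dots,n\}$ and $|A|=|B|=k$. We write $\Phi$
for the standard normal distribution function, and $\Pb=1-\Phi$.

\pf{Definition} For $1\le k\le n$ let
\[
M_k=M_k(W_n)=\max_{C\in{\cal S}_k}\frac1{k^2}\sum_{(i,j)\in C}w_{ij},
\qquad m_k=EM_k .
\]
For $\tau>0$ let $K_\tau=K_\tau(W_n)$ be the largest $k$ with $M_k\ge\tau$, or
zero if there is none.

\vskip.1in

The average of a matrix is the mean of the averages of its $k\times k$
submatrices. Hence $M_{k+1}\le M_k$, and $K_\tau\ge k$ if and only if
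$M_k\ge\tau$. Our principal result is proved in Section \ref{PT1}.

\begin{thm}
\label{size}
Let $\tau=\tau_n$ be any sequence of positive numbers.

\noindent
(a) If $n\tau^3/\ln n\to\infty$, there are integers $j_n$ such that
$P(K_\tau\in\{j_n,j_n+1\})\to1$.

\noindent
(b) Otherwise, for every fixed integer $w\ge1$ and all integers $j_n$,
\[
\liminf_{n\to\infty}P(j_n\le K_\tau<j_n+w)<1 .
\]
(c) If $n\tau^3=O(\ln n)$ and $n\tau^2\to\infty$, there are numbers
$\kappa_n\sim4\tau^{-2}\ln(n\tau^2)$ such that
\[
\sup_{k\in{\mathbb Z}}\left|P(K_\tau\ge k)-
\Pb\Big(\frac{k-\kappa_n}{\sigma_n}\Big)\right|\to0,
\qquad\mbox{where }\ \sigma_n=\frac{8\ln(n\tau^2)}{n\tau^3}.
\]
\end{thm}

Part (c) includes the critical window $\tau\asymp(\ln n/n)^{1/3}$, in which
$K_\tau$ has a discretized normal law. When $\tau$ is fixed the two points can
be given explicitly.

\begin{cor}
\label{fixed}
Fix $\tau>0$ and $\eta>0$, and let
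$s_n=4\tau^{-2}\{\ln n-\ln(4\tau^{-2}\ln n)+1\}$. Almost surely,
$\lfloor s_n-\eta\rfloor\le K_\tau(W_n)\le\lfloor s_n+\eta\rfloor$
for all large $n$.
\end{cor}

The corollary sharpens Theorem 1 of \cite{sn}, and is included for comparison.
It is close to the two-point theorem of \cite{bdn}, whose authors note that
their estimates also give an almost sure statement.

\section{Limit Laws for the Maximal Average}
\label{AVG}

\noindent
{\bf Definition:} For $1\le k\le n$ let
\[
\alpha=\frac kn,\qquad L=\ln\frac nk,\qquad N={n\choose k}^2,\qquad
t=\sqrt{2\ln N}.
\]

Note that $4kL\le t^2\le4k(L+1)$. Let $G$ be a Gumbel variable, with
$P(G\le s)=\exp(-e^{-s})$ and mean $\gamma$, and let $Z$ be an independent
standard normal variable. The next theorem is proved in Section \ref{PT2}.

\begin{thm}
\label{law}
(a) If $k=o(n)$ and $\alpha t\to\lambda\in[0,\infty)$, then
\[
kt\,(M_k-m_k)\ \Rightarrow\ G-\gamma+\lambda Z .
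\]
(b) If $k=o(n)$ and $\alpha t\to\infty$, then $n(M_k-m_k)\Rightarrow Z$.

\noindent
(c) Uniformly over all $1\le k\le n$,
\[
\var M_k\ \asymp\ \frac1{n^2}+\frac1{k^3\ln(en/k)} .
\]
\end{thm}

Since $\alpha t\sim2k^{3/2}L^{1/2}/n$, the transition occurs at
$k\asymp n^{2/3}(\ln n)^{-1/3}$. The location of $M_k$ has a transition of its
own, at a much smaller size.

\begin{prop}
\label{loc}
(a) If $k\le n^\nu$ for some $\nu<1/9$, then
\[
t(kM_k-t)+\ln(\sqrt{2\pi}\,t)\ \Rightarrow\ G .
\]
(b) If $n^\nu\le k=o(n)$ for some $\nu>1/9$, then
$t(t-km_k)=k\,\alpha^{1/8+o(1)}$.
\end{prop}

In case (a), $kM_k$ behaves like the maximum of $N$ independent standard normal
variables. In case (b) it falls short of that maximum by much more than its
standard deviation. El Cheairi and Gamarnik \cite{eg} study the analogous
densest subgraph problem with $k=n^\nu$. For Gaussian weights, Theorem 3.6 of
the arXiv version of their paper asserts that the independent prediction is
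accurate on the extreme value scale for $\nu<2/3$, $\nu\ne1/2$. By (b), the
corresponding assertion for submatrices is false when $\nu>1/9$; the relevant
bound is the short first moment argument of Lemma \ref{tilt}. We do not use the
results of \cite{eg}.

To pass from $M_k$ to $K_\tau$ we need the spacing of the means.

\begin{prop}
\label{inc}
(a) For all $1\le k<n$ we have $m_k-m_{k+1}\le12\,k^{-3/2}\sqrt{\ln n}$.

\noindent
(b) If $k=o(n)$, then $m_k-m_{k+1}\ge\frac15k^{-3/2}\sqrt L$ for large $n$.

\noindent
(c) If $\sqrt n\le k=o(n)$, then $m_k-m_{k+1}\sim k^{-3/2}\sqrt L$.
\end{prop}

Both propositions are proved in Section \ref{PP}.

\pf{Remark} Two questions are left open. When $k$ is proportional to $n$ we
obtain the order of the variance but not the limit law, and so the range
$\tau=O(n^{-1/2})$ is covered by part (b) of Theorem \ref{size} but not by part
(c). Also, beyond $k=n^{1/9}$ we do not have a closed form for $m_k$ that is
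accurate on the scale of the fluctuations.

\section{Preliminary Results}
\label{PRE}

Unless stated otherwise, $k=k_n=o(n)$ and limits are taken as $n\to\infty$.
Thus $L\to\infty$, $t^2\sim4kL$ and $k=o(t^2)$. Since the sequence $k_n$ is
arbitrary, the estimates hold uniformly over any range $k\le o(n)$. We write
$W=W_n$ and regard matrices as vectors in ${\mathbb R}^{n^2}$.

We use the Gaussian Poincar\'e and concentration inequalities, and the bound
$\sigma t$ on the expected maximum of $N$ centered normal variables of variance
$\sigma^2$. We also need the following published results.

\begin{itemize}
\item[(F1)] (\v Sid\'ak \cite{sidak}) If $Z_1,\dots,Z_m$ are centered and
jointly Gaussian, then
$P(|Z_i|\le x_i\mbox{ for all }i)\ge\prod_iP(|Z_i|\le x_i)$.

\item[(F2)] (Pr\'ekopa \cite{prek}) If
${\cal K}\subseteq{\mathbb R}^{n^2}\times{\mathbb R}$ is convex, then
$x\mapsto P((W,x)\in{\cal K})$ is log-concave.

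\item[(F3)] (Ehrhard \cite{ehr}) If $f$ is convex, then
$x\mapsto\Phi^{-1}(P(f(W)\le x))$ is concave.

\item[(F4)] (Harg\'e \cite{harge}) Let $g\ge0$ be log-concave with barycenter
$\beta=E[Wg(W)]/Eg(W)$, and let $f$ be convex. Whenever the expectations exist,
\[
E[g(W)f(W)]\ \le\ Eg(W)\cdot Ef(W+\beta).
\]

\item[(F5)] (Hoeffding \cite{hoef}) Let $r$ be the size of the intersection of
a fixed and a uniformly random $k$-subset of $\{1,\dots,n\}$, and let
$U=r-\alpha k$. Then $EU=0$, $EU^2\le\alpha k$,
$P(|U|\ge x)\le2e^{-2x^2/k}$, and
\[
Ee^{\lambda U}\le\exp\{\alpha k(e^\lambda-1-\lambda)\}
\le\exp\{\alpha k\lambda^2e^{|\lambda|}/2\}.
\]
\end{itemize}
Taking $f=e^{\ip h\cdot}$ in (F4) shows that for every matrix $h$,
\be
\label{shift}
Eg(W+h)=e^{-|h|^2/2}E\big[g(W)e^{\ip hW}\big]\le e^{\ip h\beta}\,Eg(W).
\ee

We first remove the grand mean. Let $J$ be the matrix with all entries $1/n$,
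and let $e_C$ have entries $1/k$ on $C$ and zero elsewhere. These are unit
vectors with $\ip{e_C}J=\alpha$. Define
\[
v_C=\frac{e_C-\alpha J}{\sqrt{1-\alpha^2}},\qquad Y_C=\ip W{v_C},\qquad
Y^*=\max_{C\in{\cal S}_k}Y_C .
\]
Each $Y_C$ is standard normal, the family $\{Y_C\}$ is independent of
$\ip WJ$, and
\be
\label{split}
kM_k=\sqrt{1-\alpha^2}\;Y^*+\alpha\ip WJ .
\ee
If $C,D\in{\cal S}_k$ share $r$ rows and $l$ columns, let
\[
\rho(C,D)=\frac{rl}{k^2},\qquad d(C,D)=1-\rho,\qquad
q(C,D)=\ip{v_C}{v_D}=1-\frac d{1-\alpha^2}.
\]
Here $d=|C\triangle D|/2k^2$ is a metric, and $\rho-O(\alpha^2)\le q\le\rho$.
For fixed $C$, the proportion of $D$ with given $(r,l)$ is at most
${k\choose r}{k\choose l}\alpha^{r+l}\le4^k\alpha^{2k\sqrt\rho}$. There are
$e^{o(t^2)}$ pairs $(r,l)$, and so, uniformly in $z$,
\be
\label{count}
N^{-1}\,\#\{D:\rho(C,D)=z^2\}\ \le\ \exp\{-zt^2/2+o(t^2)\}.
\ee

The first lemma is a weighted form of the overlap gap of \cite{gl}. Given a
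level $y\ge2$, put
\[
\omega_{CD}=\exp\Big\{\frac{y\,(Y_C+Y_D-2y)}{1+q(C,D)}\Big\}.
\]
If $Y_C,Y_D\ge y$, then $\omega_{CD}\ge(1+Y_C-y)(1+Y_D-y)$.

\begin{lem}
\label{gap}
Let $y\sim t$ and fix $0<\eta<1/2$. There is $c>0$ such that, for large $n$,
\[
\sum_{C,D:\ \eta\le\rho(C,D)\le1-\eta}E\,\omega_{CD}\ \le\ e^{-ct^2}.
\]
In particular, with probability tending to one no such pair has
$Y_C,Y_D\ge y$.
\end{lem}

\pf{Proof} We have $E\omega_{CD}=e^{-y^2/(1+q)}\le e^{-y^2/(1+\rho)}$ and
$N^2=e^{t^2}$. By (\ref{count}), pairs with $\rho=z^2$ contribute at most
\[
\exp\Big\{t^2\Big(1-\frac z2-\frac1{1+z^2}+o(1)\Big)\Big\}
=\exp\Big\{-t^2\Big(\frac{z(1-z)^2}{2(1+z^2)}-o(1)\Big)\Big\}.
\]
Now sum over the $e^{o(t^2)}$ values of $z$.\done

Fix $0<\epsilon\le1/40$ and let $\delta=\epsilon^2/8$.

\pf{Definition} A set $C\in{\cal S}_k$ is a {\em peak} if $Y_C\ge Y_D$ whenever
$d(C,D)\le\delta$. A family of sets is {\em separated} if its members are at
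distance greater than $\delta$ from one another. Given $y$, a set $D$ with
$Y_D>y$ is {\em isolated} if no $D'$ with $\delta/2\le d(D,D')\le2\delta$ has
$Y_{D'}>y$.

\vskip.1in

The maximizer of $Y$ is a peak. Almost surely the values $Y_C$ are distinct, so
the peaks form a separated family. If $D$ is isolated, let $D^*$ maximize $Y$
over the closed ball of radius $2\delta$ about $D$. Then $d(D,D^*)<\delta/2$,
and hence $D^*$ is a peak. Thus, for every matrix,
\be
\label{climb}
\begin{array}{c}
\mbox{the isolated members $D$ of a separated family give}\\
\mbox{distinct peaks $D^*$ with $d(D,D^*)<\delta/2$ and $Y_{D^*}\ge Y_D$.}
\end{array}
\ee

Let $p(x)$ be the probability that $C$ is a peak given $Y_C=x$, that is, the
probability that $C$ is a peak of the matrix $W+(x-Y_C)v_C$. The matrices with
a peak at $C$ form a convex cone containing $v_C$. Therefore $p$ is
nondecreasing and, by (F2), log-concave.

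\begin{lem}
\label{peak}
Uniformly in $x\ge(1-\delta)t$, we have
$p(x)\ge\exp\{-k\alpha^{1/8-2\epsilon}-o(1)\}$.
\end{lem}

\pf{Proof} Let $C=A\times B$. For $D=A'\times B'$ put $r'=|A'\setminus A|$ and
$l'=|B'\setminus B|$. Both are at most $\delta k$ if $d(C,D)\le\delta$. Writing
$1_A$ for the indicator vector of $A$, consider the following conditions on
$W$.
\begin{itemize}
\item[(i)] $|Y_C|\le\delta t$.
\item[(ii)] $|\sum_{j\in B}w_{ij}|$ is at most $(\frac12-\epsilon)\sqrt{kL}$
for $i\in A$ and at most $(\frac32-\epsilon)\sqrt{kL}$ for $i\notin A$, and the
same holds for the column sums over $A$.
\item[(iii)] $|(1_{A'}-1_A)^TW(1_{B'}-1_B)|\le\epsilon(r'+l')\sqrt{kL}$ whenever
$d(C,D)\le\delta$.
\end{itemize}
Up to a multiple of $J$, which does not affect peaks, $W+(x-Y_C)v_C$ equals
$W+\theta e_C$ with $\theta=(x-Y_C)/\sqrt{1-\alpha^2}$. Under (i),
$\theta\ge2(1-2\delta)\sqrt{kL}$. Now
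\[
1_{A'}1_{B'}^T-1_A1_B^T=(1_{A'}-1_A)1_B^T+1_A(1_{B'}-1_B)^T
+(1_{A'}-1_A)(1_{B'}-1_B)^T .
\]
So under (i)--(iii), for $d(C,D)\le\delta$, the sum of $W+\theta e_C$ over $D$
minus its sum over $C$ is at most
\[
(2-\epsilon)(r'+l')\sqrt{kL}-\theta\Big(r'+l'-\frac{r'l'}k\Big)
\le(6\delta-\epsilon)(r'+l')\sqrt{kL}\le0 .
\]
Thus $p(x)$ is at least the probability that (i)--(iii) hold.

We bound the sum of the failure probabilities of these constraints using
$P(|Z|>z)\le e^{-z^2/2}$. Condition (i) contributes $o(1)$. Condition (ii)
contributes at most
\[
2k\alpha^{(1/2-\epsilon)^2/2}+2n\alpha^{(3/2-\epsilon)^2/2}
\le4k\alpha^{1/8-3\epsilon/2}.
\]
The variable in (iii) has variance $4r'l'\le(r'+l')^2$, so each of these
constraints fails with probability at most $e^{-\epsilon^2kL/2}=e^{-4\delta kL}$.
There are at most $4^k(en/\delta k)^{2\delta k}=e^{(2\delta+o(1))kL}$ of them,
and they contribute $o(1)$ in total. Every individual failure probability is
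$o(1)$. The lemma now follows from (F1) and the bound $1-z\ge e^{-2z}$ for
$0\le z\le1/2$.\done

\begin{lem}
\label{intens}
For large $n$ there is a unique $b$ such that the expected number of peaks with
$Y_C>b$ equals one. It satisfies $b\sim t$ and
\be
\label{bbound}
0\le t(t-b)\le2k\alpha^{1/8-2\epsilon}+O(\ln t).
\ee
The heights $\xi_C=t(Y_C-b)$ of the peaks have an intensity $\mu_n$ such that
$\mu_n(s)\to e^{-s}$ locally uniformly, and $\mu_n(s)\le2e^{-s/2}$ for all
$s\ge0$ when $n$ is large.
\end{lem}

\pf{Proof} The expected number of peaks above $x$ is
$N\int_x^\infty\Phi'(z)p(z)\,dz$, which lies between $p(x)N\Pb(x)$ and
$N\Pb(x)$. It is less than one at $x=t$. By Lemma \ref{peak} it tends to
infinity at $x=(1-\delta)t$, and is strictly decreasing beyond that point. This
gives $b$. The inequalities $1\ge p(b)N\Pb(b)\ge p(b)e^{(t^2-b^2)/2}/3t$ give
(\ref{bbound}), and hence $b\sim t$.

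The function $\ln p$ is concave, nondecreasing and nonpositive, and
$\ln p((1-\delta)t)=-o(t^2)$. Its slope on $[(1-\delta/2)t,\infty)$ is
therefore $o(t)$. As $\mu_n(s)=t^{-1}N\Phi'(b+s/t)\,p(b+s/t)$, we get
\[
\ln\frac{\mu_n(s)}{\mu_n(0)}=-(1+o(1))\,s-\frac{s^2}{2t^2}
\]
uniformly for $s$ bounded below. Since $\int_0^\infty\mu_n=1$, dominated
convergence shows that $\mu_n(0)\to1$, and the claims follow.\done

\section{Proof of Theorem \ref{law}}
\label{PT2}

The proof rests on a second moment bound for the total height of the peaks
above a given level. Let $s=s_n$ be a bounded sequence, let $y=b+s/t$, and
define
\[
g_C(W)=t\,(Y_C-y)_+\,I\{C\mbox{ is a peak}\},\qquad R_s=\sum_Cg_C,\qquad
V=k\alpha^3L^2 .
\]
Each $g_C$ is a log-concave function of $W$; let $\beta_C$ be its barycenter.
Lemma \ref{intens} and symmetry give
\be
\label{mom1}
ER_s=N\,Eg_C=e^{-s}+o(1),\qquad E\sum_Cg_C^2=2e^{-s}+o(1).
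\ee
We begin by locating the barycenter.

\begin{lem}
\label{bary}
Let $C,D$ share $r$ rows and $l$ columns, and put $U_1=r-\alpha k$ and
$U_2=l-\alpha k$. For large $n$,
\[
\ip{\beta_C}{\beta_D}=c_0U_1U_2+c_1U_1+c_2U_2,
\]
where $0\le c_0\le5L/k$ and $0\le c_1,c_2\le17\alpha L$ do not depend on $C,D$.
Moreover $\ip{\beta_C}{v_D}\le t\rho(C,D)+o(t)$ uniformly in $C,D$.
\end{lem}

\pf{Proof} Write $\beta=\beta_C$ and $g=g_C$. By Jensen's inequality and the
identity in (\ref{shift}),
\[
e^{|\beta|^2}Eg\le E\big[g\,e^{\ip\beta W}\big]=e^{|\beta|^2/2}Eg(W+\beta)
\le e^{|\beta|^2/2}\,t\,(1+|\beta|).
\]
As $Eg\asymp e^{-t^2/2}$, it follows that $|\beta|\le(1+o(1))t$.

Let $u=n^{-1/2}(1,\dots,1)^T$ and $x_A=(1_A-\alpha\sqrt n\,u)/\sqrt{k(1-\alpha)}$.
These are orthogonal unit vectors, and for $C=A\times B$,
\be
\label{vc}
\sqrt{1-\alpha^2}\;v_C=(1-\alpha)\,x_Ax_B^T
+\sqrt{\alpha(1-\alpha)}\,(x_Au^T+ux_B^T).
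\ee
The function $g$ is invariant under row and column permutations preserving $A$
and $B$, and under translation by multiples of $J=uu^T$. So $\beta$ is constant
on each of the four blocks determined by $A$ and $B$, and is orthogonal to $J$.
That is,
\[
\beta=\theta_0\,x_Ax_B^T+\theta_1\,x_Au^T+\theta_2\,ux_B^T ,
\]
with coefficients that by symmetry do not depend on $C$. For $D=A'\times B'$ let
\[
\zeta_1=\ip{x_A}{x_{A'}}=\frac{U_1}{k(1-\alpha)},\qquad
\zeta_2=\ip{x_B}{x_{B'}}=\frac{U_2}{k(1-\alpha)} .
\]
Then
$\ip{\beta_C}{\beta_D}=\theta_0^2\zeta_1\zeta_2+\theta_1^2\zeta_1+\theta_2^2\zeta_2$,
and $\theta_0^2\le|\beta|^2\le(4+o(1))kL$.

It remains to bound $\theta_1$; the argument for $\theta_2$ is the same. Call a
matrix $h$ {\em admissible} if $\ip h{v_C}\ge0$ and $\ip h{v_C-v_D}\ge0$ for all
$D$. In that case $g(W+\lambda h)$ is nondecreasing in $\lambda$, and
differentiating the identity in (\ref{shift}) gives $\ip h\beta\ge0$. By
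(\ref{vc}), $\ip{x_Au^T}{v_D}=\zeta_1\sqrt{\alpha/(1+\alpha)}$. Also
$0\le1-\zeta_1\le d/(1-\alpha)=(1+\alpha)(1-q)$. Therefore
\[
0\le\ip{x_Au^T}{v_C}\le\sqrt\alpha,\qquad
0\le\ip{x_Au^T}{v_C-v_D}\le2\sqrt\alpha\,\ip{v_C}{v_C-v_D}.
\]
So $x_Au^T$ and $2\sqrt\alpha\,v_C-x_Au^T$ are admissible, and
$0\le\theta_1\le2\sqrt\alpha\,|\beta|$. This gives the bounds on the $c_i$. The
last claim follows from (\ref{vc}), because $\zeta_1\zeta_2=\rho+O(\alpha)$.\done

\begin{lem}
\label{overlap}
We have
\[
S:=\frac1N\sum_{D:\ \rho(C,D)\le3\delta}e^{\ip{\beta_C}{\beta_D}}
\ \le\ (1+o(1))\,e^{600V}.
\]
\end{lem}

\pf{Proof} Choose $D$ uniformly at random, so that $U_1,U_2$ are independent and
satisfy (F5). Let $Q=e^{2c_0U_1U_2}I\{\rho\le3\delta\}$. By the Cauchy--Schwarz
inequality and (F5),
\[
S\le\big(Ee^{2c_1U_1}\,Ee^{2c_2U_2}\big)^{1/2}(EQ)^{1/2}\le e^{600V}(EQ)^{1/2}.
\]
We have $E|c_0U_1U_2|\le5\alpha L\to0$, so $(Q-1)_+\to0$ in probability. It
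therefore suffices to show that $EQ^2$ is bounded.

If $\rho\le3\delta$ then $\min(r,l)\le k/40$. When $l\le k/40$ and $n$ is large
we have $|U_2|\le k/40$, so that $\lambda=4c_0U_2$ satisfies
$e^{|\lambda|}\le e^{L/2}=\alpha^{-1/2}$. Conditioning on $U_2$ and applying
(F5) to $U_1$ gives
\[
EQ^2\le2E\big[e^{4c_0U_1U_2}I\{l\le k/40\}\big]
\le2E\exp\{200\sqrt\alpha\,L^2U_2^2/k\}.
\]
This is bounded, by the tail bound in (F5), since $\sqrt\alpha L^2\to0$.\done

\begin{lem}
\label{second}
For every bounded sequence $s$,
\[
ER_s^2\ \le\ 2e^{-s}+(1+o(1))\,e^{-2s+600V}.
\]
\end{lem}

\pf{Proof} Distinct peaks almost surely have $\rho<1-\delta$. Since
$g_Cg_D\le t^2\omega_{CD}$, pairs with $\delta<\rho<1-\delta$ contribute $o(1)$
to $ER_s^2$ by Lemma \ref{gap}. The diagonal is given by (\ref{mom1}). For the
remaining pairs define
\[
T_C(W)=\max_{\cal A}\sum_{D\in{\cal A}}t\,(Y_D-y)_+ ,
\]
where ${\cal A}$ ranges over the separated subfamilies of
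$\{D:\rho(C,D)\le\delta\}$. This is a convex function of $W$, and almost surely
it is at least $\sum_{D:\rho(C,D)\le\delta}g_D$. By (F4),
\be
\label{usehar}
E\sum_{C,D:\ \rho(C,D)\le\delta}g_Cg_D\ \le\ \sum_CEg_C\cdot ET_C(W+\beta_C).
\ee

Let ${\cal P}$ be the set of pairs $(D,D')$ with $\delta/2\le d(D,D')\le2\delta$,
and let ${\cal P}_C$ consist of those for which $\rho(C,D)$ and $\rho(C,D')$ are
both at most $3\delta$. The triangle inequality for $d$ gives
$\rho(C,D')\le\rho(C,D)+d(D,D')$. Apply (\ref{climb}) to the isolated members of
${\cal A}$. Any other member $D$ with $Y_D>y$ belongs to a pair
$(D,D')\in{\cal P}_C$ with $Y_D-y\le\omega_{DD'}$. Hence, for every matrix,
\be
\label{tbound}
T_C\ \le\ \sum_{D:\ \rho(C,D)\le3\delta}g_D\ +\
t\sum_{(D,D')\in{\cal P}_C}\omega_{DD'} .
\ee
By (\ref{shift}), $Eg_D(W+\beta_C)\le e^{\ip{\beta_C}{\beta_D}}Eg_D$. So the
first sum in (\ref{tbound}) contributes at most $S\,(ER_s)^2$ to
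(\ref{usehar}).

Consider the second sum. The shift by $\beta_C$ multiplies $\omega_{DD'}$ by
\[
\exp\Big\{\frac{y\,\ip{\beta_C}{v_D+v_{D'}}}{1+q(D,D')}\Big\}
\le e^{o(t^2)}\Big(e^{2t^2\rho(C,D)}+e^{2t^2\rho(C,D')}\Big),
\]
where we have used Lemma \ref{bary}. Since $2z^2\le z/2$ for $z^2\le3\delta$,
the bound (\ref{count}) shows that, for each $D$,
\[
\frac1N\sum_{C:\ \rho(C,D)\le3\delta}e^{2t^2\rho(C,D)}\le e^{o(t^2)} .
\]
As $Eg_C=O(1/N)$, the second sum contributes at most
$e^{o(t^2)}\sum_{\cal P}E\omega_{DD'}$ to (\ref{usehar}), and this is $o(1)$ by
Lemma \ref{gap}. The result follows from (\ref{mom1}) and Lemma
\ref{overlap}.\done

The second moment bound is informative even when $V$ is large.

\begin{lem}
\label{variance}
We have $\var Y^*=O((1+V)/t^2)$ and $t\,(EY^*-b)=O(1+V)$.
\end{lem}

\pf{Proof} Let $H(x)=\Phi^{-1}(P(Y^*\le x))$. Since $\sum_Cv_C=0$, we have
$Y^*>0$ almost surely, and $H$ is finite on $(0,\infty)$. It is increasing and,
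by (F3), concave there, and $H(Y^*)$ is standard normal. Put
$z=(1200V+3)^{1/2}$. By Lemma \ref{second}, for large $n$,
\[
P(Y^*>b)\ge\frac{(ER_0)^2}{ER_0^2}\ge\frac14e^{-600V}\ge\Pb(z),
\]
so $H(b)\le z$. By Lemma \ref{intens},
\be
\label{upper}
P(Y^*>b+x/t)\le4e^{-x/2}\qquad\mbox{for all }x\ge0,
\ee
and so $H(b+x/t)\ge2z$ for some $x=O(z^2)$. By concavity, the slope of $H$ on
$(0,b]$ is at least $zt/x$. Thus $\min(Y^*,b)$ is a Lipschitz function of
$H(Y^*)$ with constant $O(z/t)$. It follows that its variance is $O(z^2/t^2)$,
and that
\[
0\le b-\min(Y^*,b)\le O(z/t)\,(z+|H(Y^*)|).
\]
Finally, $E(Y^*-b)_+^2=O(t^{-2})$ by (\ref{upper}).\done

\begin{lem}
\label{gumbel}
If $V\to0$, then $t(Y^*-b)\Rightarrow G$ and $t(EY^*-b)\to\gamma$.
\end{lem}

\pf{Proof} By Lemma \ref{variance}, $t(Y^*-b)$ is bounded in $L^2$, so the
second claim follows from the first. Fix $s$. Let $\Pi$ be the number of peaks
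with $\xi_C>s$, and let $\Pi_0$ be Poisson with mean $e^{-s}$. We will show that
\be
\label{dom}
\liminf_{n\to\infty}P(\Pi\ge j)\ge P(\Pi_0\ge j)\qquad\mbox{for every }j\ge1 .
\ee
Since $\sum_jP(\Pi\ge j)=E\Pi\to\sum_jP(\Pi_0\ge j)$, Fatou's lemma then forces
$P(\Pi\ge1)\to P(\Pi_0\ge1)$. This is the first claim, because $\Pi\ge1$ if and
only if $t(Y^*-b)>s$.

For $a>0$ let $F$ be the distribution function of $X=s+a/2+\sqrt a\,Z$, and let
$X'$ be an independent copy of $X$. Then
\begin{align*}
\int F(x)e^{-x}dx&=Ee^{-X}=e^{-s},\\
\int F(x)^2e^{-x}dx&=Ee^{-\max(X,X')}\le(Ee^{-X/2})^2=e^{-s-a/4},\\
\int|F''(x)|e^{-x/2}dx&=a^{-1/2}E\big[|Z|e^{-X/2}\big]\le a^{-1/2}e^{-s/2}.
\end{align*}
Fix $\eta>0$. Taking $a$ large and multiplying $F$ by a smooth cutoff, we obtain
a smooth function $0\le\psi\le F$ of compact support with
\[
\int\psi e^{-x}dx\ge e^{-s}-\eta,\qquad\int\psi^2e^{-x}dx\le\eta,\qquad
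\int|\psi''|e^{-x/2}dx\le\eta .
\]

Write $W=\sqrt{1-a/t^2}\,W'+(\sqrt a/t)\,W''$, where $W'$ and $W''$ are
independent copies of $W$, and use primes for the corresponding quantities. Let
${\cal A}$ be the set of peaks of $W'$ whose heights $\xi_C'$ lie in the support
of $\psi$, and put
\[
\Psi=\sum_{C\in{\cal A}}\psi(\xi'_C)=\int\psi''(x)\,R_x'\,dx .
\]
By (\ref{mom1}) and Lemma \ref{second}, $\var R'_x\le2e^{-x}+o(1)$ locally
uniformly in $x$. Minkowski's inequality gives
$\limsup(\var\Psi)^{1/2}\le\sqrt2\,\eta$. Together with Lemma \ref{intens} this
yields
\be
\label{psi}
\limsup E|\Psi-e^{-s}|\le3\eta,\qquad
\limsup E\sum_{C\in{\cal A}}\psi(\xi'_C)^2\le\eta .
\ee

The size of ${\cal A}$ has bounded mean. By Lemma \ref{gap}, the largest value
of $|q(C,D)|$ over distinct $C,D\in{\cal A}$ tends to zero in probability. So,
given $W'$, the law of $(Y_C'')_{C\in{\cal A}}$ is within total variation
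distance $o_P(1)$ of that of independent standard normal variables. Since
$b\sim t$, for $C\in{\cal A}$ we have
\[
t(Y_C-b)=\xi_C'-a/2+\sqrt a\,Y_C''+o(1).
\]
Let $\Pi_1$ count the $C\in{\cal A}$ for which this quantity exceeds $s$. Up to
an error $o(1)$ in total variation, $\Pi_1$ is a sum of conditionally
independent Bernoulli variables with means $F(\xi_C')\ge\psi(\xi_C')$. A sum of
independent Bernoulli variables with means $p_i$ is within total variation
distance $\sum p_i^2$ of a Poisson variable with the same mean \cite{lecam}.
Hence (\ref{psi}) gives
\[
\liminf P(\Pi_1\ge j)\ge P(\Pi_0\ge j)-4\eta .
\]
The sets counted by $\Pi_1$ form a separated family. By Lemma \ref{gap}, with
probability tending to one they are all isolated in $W$ at the level
$y=b+s/t$, and then $\Pi\ge\Pi_1$ by (\ref{climb}). As $\eta$ is arbitrary,
(\ref{dom}) follows.\done

\noindent
{\bf Proof of Theorem \ref{law}:} Note that $V\le(\alpha t)^2\alpha L/4$ and
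$\alpha L\to0$. If $\alpha t$ is bounded then $V\to0$, and (a) follows from
(\ref{split}) and Lemma \ref{gumbel}. In general, Lemma \ref{variance} gives
$\var Y^*=O(t^{-2})+o(\alpha^2)$. If $\alpha t\to\infty$, the second term of
(\ref{split}) therefore dominates, which proves (b).

For (c), it suffices to consider sequences with $n\to\infty$ along which $k/n$
converges. For every $k$, the variable $M_k$ is the sum of the grand mean of $W$
and an independent variable, so $\var M_k\ge n^{-2}$. If $k/n$ has a positive
limit, the Poincar\'e bound $\var M_k\le k^{-2}$ completes the proof. If
$k=o(n)$, we have just seen that $\var M_k=O(n^{-2}+(kt)^{-2})$. This matches
the lower bound $n^{-2}$ unless $\alpha t\to0$ along a subsequence, and in that
case (a) and Fatou's lemma give $\liminf(kt)^2\var M_k\ge\var G>0$.\done

\section{Proof of Propositions \ref{loc} and \ref{inc}}
\label{PP}

Let $\Delta=t(t-km_k)$, which is nonnegative. By (\ref{split}) and Lemma
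\ref{variance}, $\Delta\le t(t-b)+O(1+V)+\alpha^2t^2$. Now use (\ref{bbound}),
and recall that $\epsilon$ may be taken arbitrarily small. For every fixed
$\eta>0$ and large $n$ we obtain
\be
\label{delta}
\Delta\le k\alpha^{1/8-\eta}+O(\ln t),\qquad\mbox{and hence}\qquad
m_k\sim2\sqrt{L/k}.
\ee

Let $A^*\times B^*$ attain $M_k$, and consider the normalized row sums
$(kL)^{-1/2}\sum_{j\in B^*}w_{ij}$. Let $h_{\rm in}$ be their minimum over
$i\in A^*$, and let $h_{\rm out}$ be their maximum over $i\notin A^*$.
Optimality implies that $h_{\rm out}\le h_{\rm in}$.

\begin{lem}
\label{tilt}
For fixed $0<h<2$,
\begin{align*}
E\big[e^{tkM_k-t^2}I\{h_{\rm in}\ge h\}\big]
&\le\exp\{-k\alpha^{(2-h)^2/2+o(1)}\},\\
E\big[e^{tkM_k-t^2}I\{h_{\rm out}\le h\}\big]
&\le\exp\{-k\alpha^{h^2/2-1+o(1)}\}.
\end{align*}
The same bounds hold for columns.
\end{lem}

\pf{Proof} Bound each expectation by a sum over the $N=e^{t^2/2}$ possible
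maximizers $C=A\times B$. The weight $e^{t\ip W{e_C}-t^2/2}$ changes the law of
$W$ to that of $W+te_C$. Under this law the row sums over $B$ are independent
normal variables of variance $k$. Their mean is $t\sim2\sqrt{kL}$ for rows in
$A$ and zero for the other rows. The two expectations are thus at most
\[
\big(1-\Pb((2-h+o(1))\sqrt L)\big)^k\quad\mbox{and}\quad
\big(1-\Pb(h\sqrt L)\big)^{n-k},
\]
and $\Pb(x\sqrt L)=\alpha^{x^2/2+o(1)}$ for fixed $x>0$.\done

\noindent
{\bf Proof of Proposition \ref{loc}:} (a) Choose $\epsilon$ so small that
$k\alpha^{1/8-2\epsilon}\to0$. By Lemma \ref{peak}, $p(b)\to1$, and so
$N\Pb(b)\to1$. Equivalently, $t(t-b)=\ln(\sqrt{2\pi}\,t)+o(1)$. Since
$\alpha t\to0$, the claim follows from (\ref{split}) and Lemma \ref{gumbel}. The
same lemma shows that in this range
\be
\label{smallk}
\Delta=\ln t+O(1).
\ee

(b) The upper bound is (\ref{delta}), because $k\alpha^{1/8}$ is at least a
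positive power of $n$. For the lower bound take $h=3/2$ in Lemma \ref{tilt}.
Both powers of $\alpha$ are then $1/8+o(1)$, and at least one of the two events
always occurs. By Jensen's inequality,
\[
e^{-\Delta}\le Ee^{tkM_k-t^2}\le2\exp\{-k\alpha^{1/8+o(1)}\}.
\]
\done

\noindent
{\bf Proof of Proposition \ref{inc}:} (a) Enlarge $A^*\times B^*$ by one row and
one column, chosen uniformly at random. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the
sums of $W$ over $(A^*)^c\times B^*$, $A^*\times(B^*)^c$ and
$(A^*)^c\times(B^*)^c$. Averaging over the choice gives
\[
(k+1)^2M_{k+1}\ge k^2M_k+\frac{\Sigma_1+\Sigma_2}{n-k}+\frac{\Sigma_3}{(n-k)^2}.
\]
Each $\Sigma_i$ is at least the minimum of $N$ centered normal variables, and
$t^2\le4\min(k,n-k)\ln n$. So the last two terms have total expectation at least
\[
-2t\sqrt{\frac k{n-k}}-\frac t{n-k}\ \ge\ -6\sqrt{k\ln n}.
\]
As $m_k\le t/k\le2\sqrt{(\ln n)/k}$, we conclude that
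\[
(k+1)^2(m_k-m_{k+1})\le(2k+1)m_k+6\sqrt{k\ln n}\le12\sqrt{k\ln n}.
\]

(b) Suppose first that $k\le n^{1/10}$. By (\ref{smallk}),
$k^2m_k^2=t^2-2\ln t+O(1)$. Replacing $k$ by $k+1$ increases $t^2$ by an amount
between $0$ and $4L$. Therefore
\[
(k+1)^2(m_k^2-m_{k+1}^2)\ge(2k+1)m_k^2-4L-O(1)\ge(4-o(1))L .
\]
Dividing by $m_k+m_{k+1}\le(4+o(1))\sqrt{L/k}$ gives the claim.

Now let $k\ge n^{1/10}$. For any event ${\cal E}$ and any $x$,
\be
\label{untilt}
P({\cal E})\le P(tkM_k<t^2-x)+e^xE\big[e^{tkM_k-t^2}I_{\cal E}\big].
\ee
Take $x=k\alpha^{0.1}\ge n^{0.01}$ and ${\cal E}=\{h_{\rm in}\ge1.6\}$. Both
$\Delta$ and the standard deviation $O(1+\alpha t)$ of $tkM_k$ are $o(x)$, so
the first term tends to zero. By Lemma \ref{tilt}, the second is at most
$\exp\{x-k\alpha^{0.08+o(1)}\}\to0$. The same holds for columns. Delete the
smallest row and the smallest column of the maximizer. With probability tending
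to one,
\[
(k-1)^2M_{k-1}\ge k^2M_k-3.2\sqrt{kL}-\max_{i,j}|w_{ij}| .
\]
Here $\max|w_{ij}|=O_P(\sqrt{\ln n})$ and $M_k=(2+o_P(1))\sqrt{L/k}$. Thus
$M_{k-1}-M_k\ge(0.8-o_P(1))k^{-3/2}\sqrt L$. The left side is always
nonnegative, so the bound passes to expectations. Apply it with $k+1$ in place
of $k$.

(c) Fix $0<\eta<1/4$. Apply (\ref{untilt}) with $x=k\alpha^{1/8-\eta/4}$ to the
events $\{h_{\rm in}\ge3/2+\eta\}$ and $\{h_{\rm out}\le3/2-\eta\}$, and to
their analogues for columns. In each case Lemma \ref{tilt} bounds the second
term by $\exp\{x-k\alpha^{1/8-\eta/3}\}\le e^{-x}$. Since $\Delta=o(x)$ and
$kM_k$ is 1-Lipschitz, the first term is at most $e^{-x^2/8t^2}$. For
$k\ge\sqrt n$ both terms are $O(\exp\{-n^{1/3}\})$.

Now either delete the smallest row and column of the maximizer, or add the
largest outside row and column, and take expectations. The exceptional events
contribute $o(1)$, and the corner entry contributes $O(\sqrt{\ln n})$. We find
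that
\begin{align*}
(k-1)^2m_{k-1}&\ge k^2m_k-(3+2\eta+o(1))\sqrt{kL},\\
(k+1)^2m_{k+1}&\ge k^2m_k+(3-2\eta-o(1))\sqrt{kL}.
\end{align*}
As $\eta$ is arbitrary, $(k+1)^2m_{k+1}-k^2m_k\sim3\sqrt{kL}$. By (\ref{delta}),
$(2k+1)m_k\sim4\sqrt{kL}$. Subtracting gives
$(k+1)^2(m_k-m_{k+1})\sim\sqrt{kL}$.\done

\section{Proof of Theorem \ref{size} and Corollary \ref{fixed}}
\label{PT1}

\noindent
{\bf Proof of Theorem \ref{size}:} (a) Let $j$ be the smallest integer in
$\{1,\dots,n\}$ that minimizes $|m_j-\tau|$. If $j\ge2$ then
$\tau<m_{j-1}\le2\sqrt{(\ln n)/(j-1)}$. Hence $j=o(n^{2/3}(\ln n)^{1/3})$. For
sizes $k$ of this order, Theorem \ref{law}(c) shows that the standard deviation
of $M_k$ is $o(k^{-3/2}\sqrt L)$. The choice of $j$ and Proposition
\ref{inc}(b) give
\[
\tau-m_{j+1}\ge\frac{m_j-m_{j+1}}2,\qquad
m_{j-1}-\tau\ge\frac{m_{j-1}-m_j}2\quad\mbox{if }j\ge2,
\]
and show that the right sides are at least a constant times $j^{-3/2}\sqrt L$.
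By Chebyshev's inequality, $P(j-1\le K_\tau\le j)\to1$.

(b) Pass to a subsequence along which $n\tau^3=O(\ln n)$. Let
$k_0=\lfloor c\,n^{2/3}(\ln n)^{1/3}\rfloor$. If the constant $c>0$ is small,
then (\ref{delta}) gives $m_{k_0}\ge2\tau$, and so $P(K_\tau\ge k_0)\to1$. We
may therefore assume that $j=j_n$ satisfies $k_0-w<j\le n$. Put
\[
j'=\min(j+w,n),\qquad X=n(M_j-M_{j'})\ge0 .
\]
By Proposition \ref{inc}(a), $EX=O(nk_0^{-3/2}\sqrt{\ln n})=O(1)$.

The variable $nM_n=\ip WJ$ is standard normal and is independent of all the
differences $M_k-M_n$. Condition on these differences. If $j+w\le n$, the event
$\{j\le K_\tau<j+w\}$ confines $nM_n$ to an interval of length $X$. If $j+w>n$,
it implies that $nM_n>-X$. In both cases its conditional probability is at most
$\Phi(X)$. As $\Phi$ is concave on $[0,\infty)$, its probability is at most
$\Phi(EX)$, which is bounded away from one.

(c) Extend $m_k$ to real $k$ by linear interpolation, and let $\kappa=\kappa_n$
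solve $m_\kappa=\tau$. With $k_0$ as above, $m_{k_0}>\tau>0=m_n$, so $\kappa$
exists and $\kappa\ge k_0$. Also $\kappa=o(n)$, because $m_k=O(n^{-1/2})=o(\tau)$
when $k$ is proportional to $n$. Let $L=\ln(n/\kappa)$. By (\ref{delta}),
$\tau^2\sim4L/\kappa$, that is, $n\tau^2\sim4Le^L$. It follows that
\[
L\sim\ln(n\tau^2),\qquad\kappa\sim4\tau^{-2}\ln(n\tau^2),\qquad
\sigma_n\sim\frac{\kappa^{3/2}}{n\sqrt L}.
\]
In particular $\sigma_n=o(\kappa)$, and $\sigma_n$ is bounded away from zero
because $\kappa\ge k_0$.

Let $k=\kappa+O(\sigma_n)$ be an integer. Proposition \ref{inc}(c) gives
$n(\tau-m_k)=(k-\kappa)/\sigma_n+o(1)$. Since $\alpha t\sim2\sigma_nL\to\infty$,
Theorem \ref{law}(b) yields
\[
P(K_\tau\ge k)=P\big(n(M_k-m_k)\ge n(\tau-m_k)\big)
=\Pb\Big(\frac{k-\kappa}{\sigma_n}\Big)+o(1).
\]
Both sides are monotone in $k$, so the estimate is uniform over all
integers.\done

\noindent
{\bf Proof of Corollary \ref{fixed}:} Suppose that $k=s_n+O(1)$. By
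(\ref{smallk}) and Stirling's formula, $k^2m_k^2=4k\ln(en/k)+O(\ln k)$, while
$4\ln(en/k)=\tau^2s_n+o(1)$. Therefore
\[
m_k=\tau-\frac{\tau\,(k-s_n+o(1))}{2k}.
\]
Moreover $\var M_k=O(k^{-4})$ by Theorem \ref{law}(c).

The sequence $s_n$ is eventually increasing, and its increments tend to zero.
For large $k$, let $n_k^-$ be the last $n$ with $s_n<k-\eta$, and let $n_k^+$ be
the first $n\ge n_k^-$ with $s_n\ge k+\eta$. By Chebyshev's inequality,
\[
P\big(M_k(W_{n_k^-})\ge\tau\big)+P\big(M_k(W_{n_k^+})<\tau\big)=O(k^{-2}).
\]
By the Borel--Cantelli lemma, almost surely neither event occurs for large $k$.
Since $K_\tau(W_n)$ is nondecreasing in $n$, we then have $K_\tau(W_n)<k$ for
$n\le n_k^-$ and $K_\tau(W_n)\ge k$ for $n\ge n_k^+$. Apply the first statement
with $k=\lfloor s_n+\eta\rfloor+1$ and the second with
$k=\lfloor s_n-\eta\rfloor$.\done

\end{document}
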